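# Exact pulsons in the discrete nonlinear Schrödinger equation with alternating on-site potential: continuum limit and linear stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the continuum limit of the "pulsons" of the binary discrete nonlinear Schrödinger lattice, which are localized two-frequency solutions whose central intensity alternates between a peak and a dip. For a narrow gap of half-width $\varepsilon$, we prove that exact symmetric pulsons exist with their first frequency anywhere in the gap. They consist of an explicit gap soliton of width $\varepsilon^{-1}$ and an oscillating core of width $\varepsilon^{-1/2}$ and comparable height. The core is generated by four-wave mixing between the two outer edges of the spectrum. The oscillations can be so deep that the central site is completely emptied once per period. We also prove that spectrally stable pulsons exist for every ratio of on-site potential to coupling from $4/\sqrt5$ upwards.

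---

Waveguide arrays with alternating widths are commonly described by a discrete nonlinear Schrödinger (DNLS) equation with alternating on-site energies [1]. The alternation opens a spectral gap, which supports stationary gap solitons [2]. When the gap is narrow, these are governed by a continuous two-field (nonlinear Dirac) model [3]. This reduction has been justified rigorously for stationary states in related periodic media [4].

Since it conserves the norm, the DNLS equation can also have localized solutions with two frequencies. Such solutions have been constructed from the anticontinuous limit [5,6], from internal modes of stationary states [7], and from two eigenvalues of a localized potential [8]. Versions on a finite background are treated in Ref. [9]. These constructions rely on weak coupling, or on small oscillations of an isolated linear mode.

Johansson and Gorbach [10] found numerically that the binary lattice has stable two-frequency solutions with large intensity oscillations, called pulsons. They posed the analytical description of pulsons in the continuum limit as an open problem. The obstacle they identified is that the second frequency lies above the whole linear spectrum, where the two-field model has no room for it. At the norm they studied, they also found that stability is lost before the pulson regime is reached when the on-site potential is large.

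Here we solve the continuum-limit problem, with an error estimate (Theorem 1). We then prove that spectrally stable pulsons exist, including for arbitrarily large on-site potential (Theorem 2). To our knowledge, neither result was available before. The second construction is related to the multigap vector solitons of Ref. [11]. Those have mutually incoherent components, whereas here a single field interferes with itself and generates infinitely many harmonics.

We set the coupling to $C=1$, write $V=V_0/C>0$, and consider

$$
i\dot\psi_n+(L\psi)_n+|\psi_n|^2\psi_n=0,\qquad (L\psi)_n=\psi_{n+1}+\psi_{n-1}-V(-1)^n\psi_n. \tag{1}
$$

The norm is $\mathcal N=\sum_n|\psi_n|^2$. The spectrum of $L$ is $[-E,-V]\cup[V,E]$, with $E=\sqrt{V^2+4}$. We look for solutions

$$
\psi_n(t)=\rho\,e^{i\Lambda t}u(\Omega t,n),\qquad u(\theta,n)=\sum_{k\in\mathbb Z}u_k(n)e^{ik\theta}, \tag{2}
$$

with real $u_k$. Writing $N_k(u)$ for the harmonics of $N(u)=|u|^2u$, Eq. (1) becomes

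$$
(\Lambda+k\Omega-L)u_k=\rho^2N_k(u). \tag{3}
$$

Following the criterion of Ref. [10], we speak of a *pulson* when $|\psi_0|>|\psi_{\pm1}|$ at $\theta=0$ and $|\psi_0|<|\psi_{\pm1}|$ at $\theta=\pi$. Below, $c$ denotes small positive constants, and $\lesssim$ hides constants independent of the small parameter.

For the continuum limit we take

$$
V=\rho^2=\varepsilon,\qquad \Lambda=\varepsilon\omega,\qquad \Omega=2+\varepsilon\nu,\qquad |\omega|<1 .
$$

The broad part of the solution is the known gap soliton [3]. It solves

$$
2a'=(1-\omega)b+b^3,\qquad 2b'=(1+\omega)a-a^3, \tag{4}
$$

and is given by

$$
a(x)=\frac{A\,\operatorname{sech}\kappa_0x}{\sqrt{1+\tau^4}},\qquad b=-\tau a,\qquad \tau=\sqrt{\frac{1+\omega}{1-\omega}}\,\tanh\kappa_0x, \tag{5}
$$

where $A^2=2(1+\omega)$ and $2\kappa_0=\sqrt{1-\omega^2}$. Define

$$
m_\pm(x)=a^2+b^2\pm\tfrac12(a^2-b^2)-\omega,\qquad \nu_*(\omega)^2=\sup_x\, m_+(x)m_-(x).
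$$

At the center, $m_-=1$ and $m_+=\gamma:=3+2\omega$. Hence $\nu_*\ge\sqrt\gamma>1$.

The core is described by two functions of $y=\sqrt\varepsilon\,n$, which satisfy

$$
\begin{aligned}
-p''+\nu p&=q+\tfrac14q\,(p^2+3q^2),\\
-q''+\nu q&=\gamma p+\tfrac14p\,(3p^2+q^2).
\end{aligned} \tag{6}
$$

**Lemma.** *Let $\gamma\ge1$ and $\nu>\sqrt\gamma$. Then (6) has exactly one solution with $p,q$ positive, even, and decreasing to zero on $y>0$. It decays exponentially and depends analytically on $(\gamma,\nu)$. Every bounded solution of the linearization of (6) is a multiple of $(p',q')$. Moreover,*

$$
p\le q\le\sqrt\gamma\,p,\qquad q-p\le\tfrac14(\gamma-1), \tag{7}
$$

$$
p(0)^2=\frac{16r\,[\nu-(r+\gamma/r)/2]}{3+2r^2+3r^4},\qquad r=\frac{q(0)}{p(0)} . \tag{8}
$$

For $\gamma=1$ the solution is $p=q=\sqrt{2(\nu-1)}\operatorname{sech}(\sqrt{\nu-1}\,y)$. Near the lower gap edge, the core is thus a convergent power series in $1+\omega$ starting from this profile.

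**Theorem 1.** *Let $(\omega,\nu)$ range over a compact subset of $\{|\omega|<1,\ \nu>\nu_*(\omega)\}$. For all sufficiently small $\varepsilon$, Eq. (1) has a solution (2) that is even in $n$, depends continuously on $(\omega,\nu)$, and satisfies*

$$
|u(\theta,n)-U(\theta,n)|\lesssim\sqrt\varepsilon\,e^{-c\varepsilon|n|}. \tag{9}
$$

*Here, with $p$ and $q$ evaluated at $\sqrt\varepsilon\,n$,*

$$
U=\begin{cases}
(-1)^{n/2}a(\varepsilon n)+p\cos\theta+iq\sin\theta,& n\text{ even},\\
(-1)^{(n-1)/2}b(\varepsilon n)+q\cos\theta+ip\sin\theta,& n\text{ odd}.
\end{cases} \tag{10}
$$

The frequencies $\Lambda$ and $\Omega$ are incommensurate for almost all $(\omega,\nu)$. Integrating (5) gives the norm,

$$
\mathcal N=2\sqrt2\,\operatorname{arccot}\frac{-\sqrt2\,\omega}{\sqrt{1-\omega^2}}+O(\sqrt\varepsilon),
$$

with $\operatorname{arccot}\in(0,\pi)$. The limit is therefore taken at finite norm, as in Ref. [10]. The value $\mathcal N=2$ used there corresponds to $\omega\approx-0.638$. This may be compared with $\Lambda/V_0\approx-0.629$, reported there for the stationary breather at $V_0=0.5$.

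The threshold is explicit on the part of the gap that contains all the examples of Ref. [10]:

$$
\nu_*=\sqrt{3+2\omega}\qquad\text{for}\quad -1<\omega\le\tfrac14(\sqrt{17}-5)\approx-0.219 . \tag{11}
$$

To see this, put $\Sigma=a^2+b^2$ and $\Delta=a^2-b^2$. The first integral of (4) reads $\Sigma^2+\Delta^2=4\omega\Sigma+4\Delta$. For $\omega<0$ it gives $0\le\Delta\le A^2$ and $\Sigma=2\omega+R$, where $R^2=4\omega^2+4-(2-\Delta)^2$. The $\Delta$-derivative of $m_+m_-=(\Sigma-\omega)^2-\Delta^2/4$ is then

$$
(2-\Delta)\left(\tfrac52+\tfrac{2\omega}{R}\right)-1 .
$$

This function is concave in $\Delta$. It equals $2$ at $\Delta=0$ and $-(2\omega^2+5\omega+1)$ at $\Delta=A^2$. In the range (11) it is therefore nonnegative, so $m_+m_-$ is largest at $x=0$.

The oscillations can be read off from (10). To leading order, $|\psi_0|/\sqrt\varepsilon$ equals $A+p(0)$ at $\theta=0$ and $|A-p(0)|$ at $\theta=\pi$. At both instants $|\psi_{\pm1}|/\sqrt\varepsilon=q(0)$, while the sites $\pm2$ oscillate in antiphase with the center. By (7), $0\le q-p\le A^2/4<A$. Hence the solution is a pulson, for small $\varepsilon$, whenever

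$$
p(0)+q(0)>A .
$$

By (8), this holds for all large $\nu$ at every $\omega$ in the gap.

In the range (11), Eq. (8) also shows that $p(0)$ runs from $0$ to $\infty$ as $\nu$ increases from $\nu_*$. The real number $u(\pi,0)$ then changes sign along the exact family. Thus **for every such $\omega$ and all small $\varepsilon$, there is an exact pulson whose central intensity vanishes once per period.**

We next turn to stability, at fixed $V$. Put

$$
v=V/E,\qquad d_0=2/V,\qquad d_1=2/E .
$$

The Bloch waves at the upper edges of the two bands are

$$
e_0(n)=\cos\frac{\pi n}{2},\qquad e_1(n)=\sqrt{\frac{1-(-1)^nv}{2}} .
$$

For $V>2/\sqrt3$, that is $v>1/2$, define $\alpha_0,\alpha_1>0$ by

$$
\alpha_0^2=\frac4V\,\frac{1-2v+3v^2}{4v-1-v^2},\qquad \alpha_1^2=\frac8V\,\frac{2v-1}{4v-1-v^2}. \tag{12}
$$

**Theorem 2.** *Let $V>2/\sqrt3$. For all sufficiently small $\delta>0$, Eq. (1) has an exponentially localized solution (2) with $\rho=\delta$,*

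$$
\Lambda=-V+\delta^2\mu_0,\qquad \Lambda+\Omega=E+\delta^2\mu_1,\qquad \mu_j=d_j+o(1), \tag{13}
$$

$$
u=\operatorname{sech}(\delta n)\left[\alpha_0e_0(n)+\alpha_1e_1(n)e^{i\theta}\right]+o(1) \tag{14}
$$

*uniformly in $\theta$ and $n$, whose entire Floquet spectrum on $\ell^2$ lies on the unit circle. There is also an exactly even solution satisfying (13) and (14), whose Floquet spectrum for even perturbations lies on the unit circle.*

Since $\alpha_0\ge\alpha_1$, the profile (14) is a pulson when $\alpha_0/\alpha_1<e_1(0)+e_1(1)$. This condition reads

$$
\frac{3(1-v)^2}{2(2v-1)}<\sqrt{1-v^2}.
$$

It holds for $v\ge2/3$, where the left side is at most $\frac32(1-v)$. So **spectrally stable pulsons exist for every $V\ge4/\sqrt5$.** Their norm is small, but their relative modulation stays finite as $\delta\to0$. At $V=4/\sqrt5$, for example, $\alpha_0=3\alpha_1e_1(0)$, so the central intensity oscillates by a factor tending to four. The relative modulation tends to zero as $V\to\infty$.

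We now give the proofs.

*Proof of the Lemma.* The right sides of (6) are $K_q$ and $K_p$, where

$$
K=\tfrac12(\gamma p^2+q^2)+\tfrac1{16}(3p^4+2p^2q^2+3q^4).
$$

Decaying solutions satisfy $\nu pq-p'q'=K$, which at $y=0$ gives (8). Put $\sigma=\sqrt\gamma$. The origin is hyperbolic, with decay rates $\lambda_1=\sqrt{\nu-\sigma}$ and $\lambda_2=\sqrt{\nu+\sigma}$ in the directions $(1,\sigma)$ and $(1,-\sigma)$. Call a solution *admissible* if it is positive, even, and decreases to zero on $y>0$.

(i) *Inequalities.* With $Z=\frac14(3p^2+2pq+3q^2)$, Eq. (6) gives

$$
(-\partial_y^2+\nu+1+Z)(q-p)=(\gamma-1)p .
$$

The maximum principle yields $q\ge p$. At the maximum of $q-p$ it yields $q-p\le(\gamma-1)p/(2+2p^2)\le(\gamma-1)/4$. Similarly,

$$
(-\partial_y^2+\nu+\sigma)(\sigma p-q)\ge Z(q-p)\ge0 ,
$$

which completes (7).

(ii) *Nondegeneracy.* We use a sign argument of the kind familiar from fourth-order oscillation theory [12]. The linearized system is

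$$
D\phi=K_{qq}\chi,\qquad D\chi=K_{pp}\phi,\qquad D=-\partial_y^2+\nu-\tfrac12pq,
$$

with $K_{pp},K_{qq}>0$. The function $w=p+q$ satisfies

$$
Dw=\gamma p+q+\tfrac14(p+q)(3p^2-4pq+3q^2)>0 .
$$

By Levinson's theorem [13], an integrable perturbation of a constant linear system with distinct real exponents has a basis of solutions asymptotic to the unperturbed ones. The positive pair $(p,q)$ must therefore decay at the rate $\lambda_1$, so $w'/w\to-\lambda_1$ as $y\to+\infty$. Also, the linearized solutions that are bounded at $+\infty$ form a two-dimensional space. This space contains a solution $(\phi,\chi)\sim e^{-\lambda_2y}(1,-\sigma)$.

For that solution, set $X=\phi w'-\phi'w$ and $Y=\chi'w-\chi w'$. The four functions $\phi/w$, $-\chi/w$, $X$, $Y$ are positive for large $y$, and they obey

$$
(\phi/w)'=-X/w^2,\qquad X'=wK_{qq}\chi-\phi\,Dw,
$$

$$
(-\chi/w)'=-Y/w^2,\qquad Y'=-wK_{pp}\phi+\chi\,Dw .
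$$

All four therefore remain positive and grow as $y$ decreases. In particular, $X$ does not tend to zero at $-\infty$, so this solution is unbounded. The bounded solutions thus form a space of dimension at most one, and $(p',q')$ spans it.

(iii) *Continuation.* On even functions vanishing at infinity, the linearization is a compact perturbation of an invertible operator. It is injective by (ii). The implicit function theorem therefore continues each admissible solution analytically, in the $C^2$ norm.

The continued solutions are admissible. Indeed, for the original solution $(\phi,\chi)=-(p',q')$ satisfies $(-\partial_y^2+\nu)\phi\ge0$ and $(-\partial_y^2+\nu)\chi\ge0$ on $y>0$. The strong maximum principle and Hopf's lemma give $\phi,\chi>0$ there, and $\phi'(0),\chi'(0)>0$. Positivity on a fixed interval $(0,y_0]$ thus persists. For large $y_0$, the linearized system on $[y_0,\infty)$ is cooperative and has the constant strict supersolution $(1,\sigma)$. The maximum principle then extends the signs to all $y>0$.

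Admissible solutions form a compact set when the parameters do. Equations (7) and (8) bound them from above. The function $s=\sigma p+q$ satisfies $-s''+(\nu-\sigma)s\lesssim s^3$ and $s''(0)\le0$, which bounds $s(0)$ from below. Any locally uniform limit is therefore a nonzero monotone solution, and it tends to an equilibrium with $\nu pq=K$. At an equilibrium $pK_p+qK_q=2\nu pq$, so the quartic part of $K$ vanishes and the equilibrium is zero. Monotonicity then makes the convergence uniform, and the limit is positive by the strong maximum principle.

The number of admissible solutions is consequently constant on the connected parameter region. At $\gamma=1$, (7) forces $p=q$ and $p''=(\nu-1)p-p^3$. The number is therefore one. ∎

*Proof of Theorem 1.* We work with the harmonics, as in Ref. [8]. Let $\mathcal X$ be the space of real arrays $u_k(n)$, even in $n$ and vanishing as $|n|\to\infty$, with norm $\|u\|=\sum_k\sup_n|u_k(n)|$. Then $N$ is a bounded cubic map on $\mathcal X$, and (3) reads

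$$
u=GN(u),\qquad G_k=\varepsilon(z_k-L)^{-1},\qquad z_k=\varepsilon\omega+k\Omega .
$$

(i) *Resolvent bounds.* Let $(Tu)_n=u_{n+1}+u_{n-1}$. Since $L^2=T^2+\varepsilon^2$,

$$
G_k=\varepsilon(z_k+L)(z_k^2-\varepsilon^2-T^2)^{-1}.
$$

For $k=\pm1$, write $z_k^2-\varepsilon^2=2+2\cosh2\eta$, so that $\eta\simeq\sqrt{\varepsilon(\nu\pm\omega)}$. The last factor has matrix elements $e^{-\eta|n-m|}/(2\sinh2\eta)$ for even $n-m$, and zero otherwise.

For $k=0$, write $z_0^2-\varepsilon^2=2-2\cosh2\eta$, so that $\eta\simeq\kappa_0\varepsilon$. The same elements now carry the extra sign $-(-1)^{(n-m)/2}$. Because of this sign, applying $z_0+L=T+O(\varepsilon)$ gains a factor $\varepsilon$. Thus

$$
|G_0(n,m)|\lesssim\varepsilon e^{-c\varepsilon|n-m|},\qquad |G_{\pm1}(n,m)|\lesssim\sqrt\varepsilon\,e^{-c\sqrt\varepsilon|n-m|}. \tag{15}
$$

For $|k|\ge2$, a Neumann series gives $\|G_k\|\lesssim\varepsilon/|k|$. Hence $G$ is bounded uniformly in $\varepsilon$. This remains true with a weight $e^{c\varepsilon|n|}$, for small $c$.

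(ii) *The residual.* With $f=(p+q)/2$ and $g=(p-q)/2$, the nonzero harmonics of (10) are

$$
U_0=a(\varepsilon n)\cos\frac{\pi n}2+b(\varepsilon n)\sin\frac{\pi n}2,\qquad U_1=f,\qquad U_{-1}=(-1)^ng .
$$

Let $r_k=G_k^{-1}U_k-N_k(U)$. By (4), $r_0$ consists of a Taylor remainder $O(\varepsilon e^{-c\varepsilon|n|})$ and of terms containing $U_{\pm1}$, which are $O(e^{-c\sqrt\varepsilon|n|})$. The latter occupy only about $\varepsilon^{-1/2}$ sites, and (15) gives $|G_0r_0|\lesssim\sqrt\varepsilon\,e^{-c\varepsilon|n|}$.

Next, $U_0^2=P+(-1)^nQ$, where $P=(a^2+b^2)/2$ and $Q=(a^2-b^2)/2$. Up to Taylor remainders $O(\varepsilon e^{-c\sqrt\varepsilon|n|})$,

$$
\begin{aligned}
r_1={}&-f''+(\nu+\omega-2P)f-Qg-f^3-2g^2f\\
&+(-1)^n(f-2Qf-Pg),\\
(-1)^nr_{-1}={}&g''-(\nu-\omega+2P)g-Qf-g^3-2f^2g\\
&+(-1)^n(g-2Qg-Pf).
\end{aligned} \tag{16}
$$

The terms $Qg$ and $Qf$ in the non-alternating parts describe the four-wave mixing. They couple the top and the bottom of the spectrum through the gap soliton.

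By taking sums and differences, the non-alternating parts vanish exactly when (6) holds with its linear terms $q$ and $\gamma p$ replaced by $m_-q$ and $m_+p$. Since $m_\pm(\varepsilon n)=m_\pm(0)+O(\varepsilon^2n^2)$, these parts are $O(\varepsilon e^{-c\sqrt\varepsilon|n|})$.

For the alternating parts, let $h$ be a smooth, exponentially decaying function of $\sqrt\varepsilon\,n$. Then

$$
(z_1-L)\,[(-1)^nh]=4(-1)^nh+O(\sqrt\varepsilon),\qquad (z_{-1}-L)\,h=-4h+O(\sqrt\varepsilon),
$$

with remainders that decay like $h$. Applying $G_{\pm1}$ shows that $G_1[(-1)^nh]$ and $G_{-1}h$ are $O(\sqrt\varepsilon)$. The harmonics $|k|\ge2$ contribute $O(\varepsilon)$. Altogether,

$$
\|U-GN(U)\|\lesssim\sqrt\varepsilon, \tag{17}
$$

also with the weight $e^{c\varepsilon|n|}$.

(iii) *Uniform invertibility.* The operator $GN'(U)$ is compact, because $U$ decays in $n$ and $\|G_k\|\to0$ as $|k|\to\infty$. It therefore suffices to bound $1-GN'(U)$ from below, uniformly in $\varepsilon$.

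Suppose this fails along a sequence $\varepsilon\to0$ on which $(\omega,\nu)$ converges. Take normalized approximate null vectors and replace them by their images under $GN'(U)$. This gives $w$ with

$$
\|w\|\to1,\qquad G_k^{-1}w_k=[N'(U)w]_k+o(1), \tag{18}
$$

where the error is small in $\mathcal X$. The harmonics $|k|\ge2$ have total norm $O(\varepsilon)$.

For $k=0$, (18) gives $Tw_0=O(\varepsilon)$. So $w_0\cos(\pi n/2)$ on even sites and $w_0\sin(\pi n/2)$ on odd sites are uniformly Lipschitz functions of $x=\varepsilon n$. A subsequence converges locally uniformly to a bounded pair, whose first member is even and whose second is odd. The terms containing $U_{\pm1}$ have integrals $O(\sqrt\varepsilon)$ in $x$, so this pair solves the linearization of (4).

That planar system is hyperbolic at infinity, so its bounded solutions are the multiples of $(a',b')$. These have the opposite parities, and the limit is therefore zero. Since $U_0$ decays on the scale $x$, the relation $w_0=G_0(3U_0^2w_0)+o(1)$ now gives $\sup|w_0|\to0$.

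There are consequently sites $n_\varepsilon\ge0$ at which $|w_1|+|w_{-1}|\ge1/4$. By (18), the bounded sequences $w_1$ and $(-1)^nw_{-1}$ have second differences $O(\varepsilon)$, and hence first differences $O(\sqrt\varepsilon)$. They are thus uniformly Lipschitz in $y=\sqrt\varepsilon\,n$. In a locally uniform limit, terms with an extra factor $(-1)^n$ tend weakly to zero. Let $\phi$ and $\chi$ be the sum and difference of the two limits. After passing to a subsequence, there are two cases.

- If $\sqrt\varepsilon\,n_\varepsilon$ stays bounded, then $(\phi,\chi)$ is a nonzero, bounded, even solution of the linearization of (6). The Lemma excludes this.
- If $\sqrt\varepsilon\,n_\varepsilon\to\infty$, we center the limit at $n_\varepsilon$ and assume $\varepsilon n_\varepsilon\to x\in[0,\infty]$. The core disappears, and we obtain a nonzero bounded solution of the constant-coefficient system
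$$-\phi''+\nu\phi=m_-(x)\chi,\qquad -\chi''+\nu\chi=m_+(x)\phi .$$
This requires $(\xi^2+\nu)^2=m_+(x)m_-(x)$ for some real $\xi$, which contradicts $\nu>\nu_*$.

Hence $[1-GN'(U)]^{-1}$ is uniformly bounded.

(iv) *The exact solution.* By (17), (iii) and the contraction principle, there is a solution with $\|u-U\|\lesssim\sqrt\varepsilon$. It is unique in a ball of fixed radius around $U$, and hence continuous in $(\omega,\nu)$. The bound on $G_k$ gives $\sum_k|k|\sup_n|u_k|<\infty$, so (2) is a classical solution.

Finally, estimate

$$
u-U=G[N(u)-N(U)]-[U-GN(U)]
$$

with the bounded weight $\exp(c\varepsilon\min\{|n|,M\})$. For large fixed $x_0$, both $u$ and $U$ are small on $|n|>x_0/\varepsilon$, so the contribution of this region is absorbed into the left side. The remaining terms are $O(\sqrt\varepsilon)$, uniformly in $M$. Letting $M\to\infty$ gives (9). ∎

*Proof of Theorem 2.* We combine an envelope reduction, in the spirit of Ref. [14], with minimization over the position of the solution, as in Ref. [15]. The last step adapts the index arguments of Ref. [16] to the Floquet problem.

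Regard complex fields as real vectors, with

$$
\|u\|^2=2\delta\sum_n\oint|u|^2\,\frac{d\theta}{2\pi}.
$$

Treat $\mu=(\mu_0,\mu_1)$ in (13) as a variable near $d=(d_0,d_1)$, and put

$$
\mathcal D=\delta^{-2}(\Lambda-i\Omega\partial_\theta-L),
$$

$$
\mathcal F(u,\mu)=\tfrac12\langle\mathcal Du,u\rangle-\tfrac14\langle|u|^2u,u\rangle-\mu_0\alpha_0^2-\mu_1\alpha_1^2 .
$$

Critical points of $\mathcal F$ solve (3).

(i) *Reduction.* Let $\mathcal R$ be the space of fields $u_0+u_1e^{i\theta}$ with $u_0$ in the lower band of $L$ and $u_1$ in the upper band. Up to $O(\delta^2)$, the spectrum of $\delta^2\mathcal D$ on $\mathcal R$ is $[0,E-V]$. On $\mathcal R^\perp$ it consists of the translates of this interval by nonzero multiples of $\Omega$, so its modulus is at least $2V-O(\delta^2)$. Since $v>1/3$, we have, with margins independent of $\delta$,

$$
E-V<\Omega/2<2V. \tag{19}
$$

Write the Bloch waves as $e^{i\kappa n}e_j(\kappa;n)$, for $|\kappa|\le\pi/2$. They can be chosen smooth in $\kappa$ and of unit norm per two-site cell, with $e_j(0;n)=e_j(n)$ and $e_j(-\kappa;n)=\overline{e_j(\kappa;n)}=e_j(\kappa;-n)$. We parametrize $\mathcal R$ isometrically by band-limited envelopes $B_0,B_1$:

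$$
u_j(n)=\frac1{\sqrt{2\pi}}\int_{|\delta\xi|\le\pi/2}\hat B_j(\xi)\,e^{i\delta\xi n}e_j(\delta\xi;n)\,d\xi .
$$

For $B$ bounded in $H^1(\mathbb R)$, the difference $u_j-B_j(\delta n)e_j(n)$ is $O(\delta)$ in norm and $O(\sqrt\delta)$ uniformly.

On $\mathcal R$, the operator $\mathcal D$ acts as $\mu_j+D_j(\xi)$, where

$$
\delta^2D_0=\sqrt{V^2+4\sin^2\delta\xi}-V,\qquad \delta^2D_1=E-\sqrt{E^2-4\sin^2\delta\xi}.
$$

These symbols are uniformly comparable to $\xi^2$, and they tend locally uniformly to $d_j\xi^2$.

On $\mathcal R^\perp$, the inverse of $\mathcal D$ is $O(\delta^2)$ and gains one $\theta$-derivative. Also, $\sup|u|\lesssim\delta^{-1/2}(\|u\|+\|\partial_\theta u\|)$. The $\mathcal R^\perp$ equation can therefore be solved by contraction. Its solution $u_\perp$ and $\partial_\theta u_\perp$ are $O(\delta^2)$, together with their derivatives in $(B,\mu)$. Substituting it changes $\mathcal F$ by $O(\delta^2)$ in $C^2$.

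Extend the reduced functional to all $B\in H^1$ by giving the frequencies $|\delta\xi|>\pi/2$ only the quadratic term, with $D_j=d_j\xi^2$. This adds neither critical points nor negative directions. Then substitute

$$
B_j\mapsto\left[\frac{1+d_j\xi^2}{1+D_j(\xi)}\right]^{1/2}B_j .
$$

This multiplier is bounded and invertible on $H^1$, uniformly in $\delta$. It tends to the identity in norm as a map from $H^1$ to $L^2\cap L^4$. The quartic lattice sum differs from the corresponding integral by $O(\delta)$. Hence the resulting functional $\Phi_\delta$ converges in $C^2$, on bounded sets, to

$$
\begin{aligned}
\Phi_0={}&\sum_j\left[\tfrac12\int\left(d_j|B_j'|^2+\mu_j|B_j|^2\right)-\mu_j\alpha_j^2\right]\\
&-\tfrac14\int\left(|B_0|^4+2\beta|B_0|^2|B_1|^2+h|B_1|^4\right),
\end{aligned}
$$

where $\beta=1-v$ and $h=(1+v^2)/2$. The functional $\Phi_\delta$ is invariant under reflection, complex conjugation, translation by $2\delta$, and separate phase rotations of $B_0$ and $B_1$.

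(ii) *The limiting Hessian.* Let $S=\operatorname{sech}x$. By (12),

$$
2d_0=\alpha_0^2+\beta\alpha_1^2,\qquad 2d_1=\beta\alpha_0^2+h\alpha_1^2 .
$$

So $B=\alpha S$, $\mu=d$ is a critical point of $\Phi_0$. Put $\ell_\lambda=1-\partial_x^2-\lambda S^2$ and $\mathsf d=\operatorname{diag}(d_0,d_1)$. The Hessian in the imaginary directions is $\mathsf d\,\ell_2\ge0$, with a two-dimensional kernel. In the real directions it is

$$
L_+=\mathsf d\,\ell_2-2S^2\mathsf M,\qquad \mathsf M=\begin{pmatrix}\alpha_0^2&\beta\alpha_0\alpha_1\\ \beta\alpha_0\alpha_1&h\alpha_1^2\end{pmatrix}.
$$

Here $\mathsf M>0$, because $h>\beta^2$. Moreover, $2\mathsf d-\mathsf M$ is positive semidefinite of rank one and annihilates $\alpha$. A constant congruence therefore turns $L_+$ into $\ell_6\oplus\ell_\lambda$, with $2<\lambda<6$.

The bound states of $-\partial_x^2-l(l+1)S^2$ have energies $-(l-j)^2$, for integers $0\le j<l$. Hence $L_+$ has exactly two negative directions, and its kernel is spanned by $\alpha S'$.

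On even functions, $\ell_\lambda$ is invertible for $2<\lambda\le6$, and $\langle\ell_\lambda^{-1}S,S\rangle$ increases with $\lambda$. At $\lambda=6$ it equals $-1/2$, because $\ell_6(S+xS')=-2S$. It follows that

$$
L_+^{-1}\ \text{is negative definite on }\{Sz:z\in\mathbb R^2\}. \tag{20}
$$

(iii) *Choice of the position.* Write real envelopes as $B=\alpha S(\cdot-s)+\varphi$, with $\varphi\perp\alpha S'(\cdot-s)$. By (ii), the $\varphi$-equation has a unique small solution $\varphi(s,\mu)$, and the $\varphi$-block of the Hessian is nondegenerate with two negative directions. Let $W_\delta(s,\mu)$ be the resulting value of $\Phi_\delta$.

The function $W_\delta$ is $2\delta$-periodic in $s$. It converges uniformly to a function $W_0(\mu)$ that is critical at $\mu=d$. The Hessian of $W_0$ there is $-L_+^{-1}$, evaluated on the vectors $(\alpha_0S,0)$ and $(0,\alpha_1S)$. It is positive definite by (20).

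Therefore $W_\delta$ has a joint local minimum in $(s,\mu)$, with $0\le s<2\delta$ and $\mu\to d$. This is a critical point of $\Phi_\delta$, and it gives (13) and (14). All the frequencies $\Lambda+k\Omega$ lie at a positive distance from the spectrum of $L$. The weighted argument used for (9), now at fixed $\delta$, gives exponential localization.

At this point, the Hessian in the real variables $(B,\mu)$ is congruent to the direct sum of the $\varphi$-block and $W_\delta''\ge0$. The imaginary block decouples by conjugation symmetry. It is positive definite on a subspace of codimension two, by (ii), and it has two exact null vectors from the phase symmetries. It is thus nonnegative. We conclude that

$$
\text{the reduced Hessian }\mathcal M\text{ in }(u_{\mathcal R},\mu)\text{ has exactly two negative directions.} \tag{21}
$$

(iv) *Floquet spectrum.* Let $J$ denote multiplication by $i$, viewed as a real operator, and let

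$$
\mathcal Hw=\mathcal Dw-2|u|^2w-u^2\bar w .
$$

We now complexify. The monodromy operator is invertible and is a compact perturbation of a unitary operator. Any spectrum off the unit circle therefore consists of eigenvalues. Such an eigenvalue gives a perturbation $e^{\delta^2\lambda t}w(\Omega t)$, with $w\ne0$ periodic and

$$
\mathcal Hw=\lambda Jw,\qquad \operatorname{Re}\lambda\ne0,\qquad \delta^2|\operatorname{Im}\lambda|\le\Omega/2 .
$$

Put $z_0=(1+i\partial_\theta)u$ and $z_1=-i\partial_\theta u$, so that $z_j=(\partial_{\mu_j}\mathcal D)u$. Phase and time invariance give $\mathcal HJz_j=0$. Since $\mathcal H$ is self-adjoint and $J$ is skew-adjoint,

$$
\langle Jw,w\rangle=0,\qquad \langle w,z_j\rangle=0 .
$$

Let $\mathcal B$ be the full Hessian of $\mathcal F$ in $(u,\mu)$. Consider the three-dimensional space of vectors $\zeta=(\eta w,\eta_0,\eta_1)$. On this space,

$$
\mathcal B\zeta=(F,0,0),\qquad F=\eta\lambda Jw+\eta_0z_0+\eta_1z_1,\qquad \langle\mathcal B\zeta,\zeta\rangle=0. \tag{22}
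$$

The operator $\delta^2J\mathcal H$ is a bounded $O(\delta^2)$ perturbation of the skew-adjoint operator $\delta^2J\mathcal D$. By (19), its Riesz projection for the disk of radius $\Omega/2$ differs by $O(\delta^2)$ from the projection onto $\mathcal R$. The eigenvalue $-\delta^2\lambda$ lies within $O(\delta^2)$ of the unperturbed spectrum, and hence inside this disk. So the range of the Riesz projection contains $w$, $Jz_0$ and $Jz_1$, and therefore $JF$. This gives

$$
\|F_\perp\|\lesssim\delta^2\|F_{\mathcal R}\|. \tag{23}
$$

Let the subscript $r$ refer to the components $(u_{\mathcal R},\mu)$. The reduced Hessian is the Schur complement

$$
\mathcal M=\mathcal B_{rr}-\mathcal B_{r\perp}\mathcal H_{\perp\perp}^{-1}\mathcal B_{\perp r},
$$

and we have $\|\mathcal H_{\perp\perp}^{-1}\|\lesssim\delta^2$, $\|\mathcal B_{r\perp}\|\lesssim1$ and $\|\mathcal M\|\lesssim\delta^{-2}$. Eliminating $\zeta_\perp$ from (22) gives

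$$
\mathcal M\zeta_r=(F_{\mathcal R},0,0)-\mathcal B_{r\perp}\mathcal H_{\perp\perp}^{-1}F_\perp,\qquad \langle\mathcal M\zeta_r,\zeta_r\rangle=-\langle\mathcal H_{\perp\perp}^{-1}F_\perp,F_\perp\rangle .
$$

Together with (23), these imply

$$
\|F\|\lesssim\|\mathcal M\zeta_r\|,\qquad |\langle\mathcal M\zeta_r,\zeta_r\rangle|\lesssim\delta^6\|\mathcal M\zeta_r\|^2 .
$$

By (21), we can choose $\zeta\ne0$ with $\zeta_r$ orthogonal to the negative spectral subspace of $\mathcal M$. For this vector,

$$
\|\mathcal M\zeta_r\|^2\le\|\mathcal M\|\,\langle\mathcal M\zeta_r,\zeta_r\rangle\lesssim\delta^4\|\mathcal M\zeta_r\|^2 .
$$

For small $\delta$, this forces $\mathcal M\zeta_r=0$ and hence $F=0$. Then $\eta\lambda w=\eta_0Jz_0+\eta_1Jz_1$ lies in $\ker\mathcal H$, so $\eta=0$. Since $z_0$ and $z_1$ are independent, $\eta_0=\eta_1=0$ as well. This contradicts $\zeta\ne0$, so there is no spectrum off the unit circle.

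For the last assertion of the theorem, repeat (iii) and (iv) on even fields, with $s=0$ and minimizing only over $\mu$. ∎

To conclude, the continuum limit of the pulsons involves two length scales and three spectral regions. The two-field model supplies the broad soliton (5), while the two outer band edges, coupled through this soliton, supply the core (6). The resulting formula (10) approximates exact lattice solutions uniformly for all times, including solutions with complete modulation of the central site. For $V\ge4/\sqrt5$, a second family consists of spectrally stable pulsons.

Several questions remain open. We have not determined the stability of the narrow-gap solutions of Theorem 1. Nor have we followed them through the region $\nu\to\nu_*$, where, in the range (11), we expect them to join the internal mode P1 of Refs. [2,10]. The fully stable solution of Theorem 2 is shown to be symmetric only to leading order. Exact symmetry would follow if the minimum of the pinning potential $W_\delta$ were shown to lie at $s=0$. Finally, the stability proved here is spectral, and nonlinear stability requires further work.
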